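\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Threshold of the 3-Coloring Transition Is at Least 4.2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of properly coloring the random graph $G(n,d/n)$ with three colors. The transition from colorability to non-colorability is predicted to occur at $d\approx4.69$. Since 2002, the best rigorous lower bound has been $4.03$, obtained by Achlioptas and Moore through the analysis of a greedy algorithm. We show that $G(n,d/n)$ is 3-colorable with probability tending to one for every
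$$d<4.2.$$
The proof compares random constraints through their effect on the spine, the order parameter introduced by Bollob\'as, Borgs, Chayes, Kim and Wilson for 2-SAT. This comparison lets us add to the greedy process a step that no coloring algorithm could take: a vertex with two available colors is, with equal probability, either colored at random or given its third color back. The differential equations of the resulting process are solved explicitly.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Many combinatorial problems, when their instances are drawn at random, pass from almost surely solvable to almost surely unsolvable as one parameter crosses a critical value. Statistical physics treats such a change as a phase transition and gives precise, though non-rigorous, predictions for its location. Rigorous methods come closest to these predictions when the number of colors or the length of the clauses is large. The smallest cases, on which most experiments are done, are less well understood.

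One of the oldest of these problems is the coloring of sparse random graphs, which goes back to Erd\H os and R\'enyi \cite{ER60}. Let $G(n,d/n)$ be the graph on $V=\{1,\dots,n\}$ in which each pair is an edge independently with probability $d/n$. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. Achlioptas and Friedgut \cite{AF99} showed that for $q\ge3$ the $q$-colorability of this graph has a sharp threshold, possibly depending on $n$. For large $q$, first and second moment arguments locate the threshold to within an additive constant \cite{Coj13,CV13}.

For $q=3$, the cavity method places the transition at $d\approx4.69$ \cite{MPWZ02,ZK07}. Ayre, Coja-Oghlan and Greenhill \cite{ACG22} proved the nearly matching upper bound $4.697$. The lower bounds are much further from the prediction. The second moment bound of Achlioptas and Naor \cite{AN05} is only $4\ln2\approx2.77$, and the better bounds all come from algorithms. Repeated removal of vertices of degree less than three gave $2.88$ \cite{Chv91}, and then $3.35$ \cite{PSW96}. Achlioptas and Molloy \cite{AM97} reached $3.847$ by always coloring a vertex with the fewest available colors. Achlioptas and Moore \cite{AM03} reached $4.03$ by giving preference to vertices of high degree. To our knowledge this bound, first announced in 2002, has not been improved since.

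We prove the following.

\begin{theorem}\label{main}
For every $d<4.2$, the graph $G(n,d/n)$ is 3-colorable with high probability.
\end{theorem}

For $d>1$ the graph contains an odd cycle with high probability \cite{ER60}, so we also obtain its chromatic number.

\begin{corollary}
For $1<d<4.2$, the chromatic number of $G(n,d/n)$ is three with high probability.
\end{corollary}

\begin{remark}
The constant $4.2$ rests on one explicit inequality in a single variable, which is verified in Appendix B. A simpler form of the argument needs no such computation. It gives the bound $d_0=4.080\ldots$, the larger root of
\begin{equation}\label{d0}
d-\tfrac52=3\ln\tfrac{d+1}3,
\end{equation}
which already exceeds $4.03$; see Remark \ref{closed}. Neither argument determines the threshold, and neither yields a coloring algorithm.
\end{remark}

Our starting point is the \emph{spine} of Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{BBCKW01}. For a satisfiable formula, the spine is the set of literals that are false in every solution. A new clause destroys satisfiability exactly when all of its literals lie in the spine. Hence the probability that a random constraint is fatal is an explicit function of the size of the spine. In \cite{BBCKW01} this is combined with estimates on the spine to find the scaling window of 2-SAT. We have no such estimates for coloring. Instead, we compare different random constraints by inequalities that hold whatever the spine may be.

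The main comparison is the following. Fix a vertex $v$, and suppose that $i$ of the three colors occur at $v$ in no solution. If $v$ is restricted to a uniformly random list of $j$ colors, all solutions are lost with probability $\binom ij/\binom3j$. This is a convex function of $j$. So a random list of two colors is no more dangerous than a fair coin toss between a random list of one color and the full list. We call this replacement an \emph{exchange}. Where a greedy algorithm would color a vertex of its choice, we perform an exchange. This uses up two vertices with two available colors for each vertex that is colored, and so delays the point at which forced choices get out of control. The underlying greedy process and the preference for high degrees are taken from \cite{AM97,AM03}. We have not seen the exchange step elsewhere.

The paper is organized as follows. Section 2 introduces graphs with lists and proves the exchange inequality. Section 3 states three intermediate theorems and explains them heuristically. In Section 4 we show that a random graph which can be colored after deleting $o(n)$ vertices becomes colorable when its average degree is slightly reduced, and we deduce Theorem \ref{main}. Section 5 sets up the configuration model with lists. Section 6 shows that at $d=4.2$ it suffices to delete $o(n)$ vertices. Section 7 proves the estimate on the spine that is used in Section 4. Appendix A relates the random graph models, and Appendix B contains the computation.

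\section{The List Representation of 3-Coloring}

A \emph{list graph} is a multigraph in which each vertex $v$ carries a nonempty list $L(v)\subset\{1,2,3\}$. We call $v$ a \emph{$j$-vertex} if $|L(v)|=j$. The \emph{defect} of a list graph is the least number of monochromatic edges, loops included, over all ways of giving each vertex a color from its list. Shrinking a list cannot decrease the defect. Adding an edge increases it by zero or one.

\begin{lemma}\label{exchange}
Fix a multigraph, a vertex $v$, and the lists of all other vertices. Let $D_j$ be the expected defect when $L(v)$ is a uniformly random set of $j$ colors. Then
$$D_2\le\tfrac12(D_1+D_3).$$
\end{lemma}

\begin{proof}
Fix an integer $r\ge0$. Call a color $c$ \emph{blocked} if the defect exceeds $r$ when $L(v)=\{c\}$. The blocked colors play the role of the spine: for any list, the defect exceeds $r$ exactly when all colors of the list are blocked. If $i$ colors are blocked, this has probability $\binom ij/\binom3j$. For $j=1,2,3$ these probabilities are
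$$(0,0,0),\qquad(\tfrac13,0,0),\qquad(\tfrac23,\tfrac13,0),\qquad(1,1,1),$$
according as $i=0,1,2,3$. In each triple the middle entry is at most the average of the other two. Now sum over $r$.
\end{proof}

\begin{lemma}\label{split}
The defect does not change when
\begin{enumerate}
\item[i)] a 1-vertex of degree $k$ is split into $k$ vertices of degree one with the same list;
\item[ii)] a 3-vertex of degree at most two, without a loop, is deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both graphs have the same colorings with the same monochromatic edges. In (ii), the vertex can always be given a color that its neighbors do not use.
\end{proof}

\section{Strategy of the Proof}

\subsection{\sc Main Results for the Process $G_t$}

Give each pair of vertices of $V$ an independent Poisson process of rate $1/n$. Let $G_t$ be the graph of those pairs with an arrival by time $t$. Thus $G_t$ is distributed as $G(n,1-e^{-t/n})$, and edges arriving in disjoint time intervals are independent. Let $\Delta(G)$ be the least number of vertices whose deletion makes $G$ 3-colorable.

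\begin{theorem}\label{defect}
$\E\Delta(G_{4.2})=o(n)$.
\end{theorem}

\begin{theorem}\label{removal}
Let $d>0$, and suppose that $\E\Delta(G_d)=o(n)$. Then for every $t<d$, the graph $G_t$ is 3-colorable with high probability.
\end{theorem}

The proof of Theorem \ref{removal} uses a statement about arbitrary families of colorings. A \emph{partial coloring} is a map $\sigma:V\to\{0,1,2,3\}$, where $0$ means uncolored. It is \emph{proper} for a graph if no edge joins two vertices of the same nonzero color. For a family $K$ of partial colorings, let $p_t(K)$ be the probability that some member of $K$ is proper for $G_t$.

A set $X\subset V$ is \emph{rainbow} for $K$ if every member of $K$ uses all three colors on $X$. Let $\nu(K)$ be the probability that $X$ is rainbow for $K$ when $X$ contains each vertex independently with probability $1-e^{-d/n}$. Note that $\nu(K)$ can only increase when $K$ shrinks, and that $\nu(\emptyset)=1$.

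\begin{theorem}\label{rainbow}
For every $d>0$ there is a constant $C_0\ge1$ with the following property. For all $n$, all $1\le m\le n$ and every family $K$ of partial colorings,
$$p_{m/n}(K)\ge\tfrac12\quad\Longrightarrow\quad\nu(K)\le C_0m^{-4/3}.$$
\end{theorem}

The relation between colorability and near-colorability is discussed in \cite{BGT13,KM26}. Theorem \ref{removal} is the analogue for coloring of a deletion estimate for 3-SAT in \cite{OAI26}, which builds on the replacement arguments of Friedgut \cite{Fri99} and Carenini \cite{Car26}. The stopping times and the dyadic decomposition of Section 4, and Lemma \ref{replace}, are modeled on those papers. In 3-SAT, the two values of a variable are obstructed by independent sets of clauses. In coloring, all three colors are obstructed by the same neighbors, and Section 7 deals with this difference.

\subsection{\sc Heuristics for the Gain from Exchanges}

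Color the vertices one at a time, removing each chosen color from the lists of the neighbors. Let time $s$ be $d$ times the fraction of colored vertices. Let $x$ and $y$ be the mean numbers of 2-vertices and 3-vertices adjacent to a given vertex. Each colored vertex turns $2x/3$ of the 2-vertices into 1-vertices, which must be colored next. So a fraction $2x/3$ of the steps is forced, and the process breaks down if $x$ exceeds $3/2$.

If each free step colors a random 2-vertex, then $x'=y-1$ and $y'=-y$. The maximum of $x$ is $d-1-\ln d$, which gives the bound $3.847$ of \cite{AM97}. If the free steps are made by exchanges, then each of them removes two 2-vertices and creates one 3-vertex, so that
$$x'=y-1-\bigl(1-\tfrac23x\bigr),\qquad y'=-y+\bigl(1-\tfrac23x\bigr).$$
The solution is
\begin{equation}\label{xs}
x(s)=3(d+1)(1-e^{-s/3})-3s,\qquad y(s)=d-s-x(s),
\end{equation}
and the maximum of $x$ equals $3/2$ when $d=d_0$. To reach $4.2$, we first strip off vertices of degree at most two, and then apply exchanges only to vertices of degree at least five.

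\subsection{\sc Heuristics for the Removal of the Last Defects}

Suppose that for each color, a fraction $\rho$ of the vertices has that color in every solution. A new edge then destroys all solutions with probability of order $\rho^2$, so the graph survives at most about $m=\rho^{-2}$ further edges. A new vertex is obstructed by these vertices with probability of order $\rho^3=m^{-3/2}$. Theorem \ref{rainbow} says that nearly the same relation holds in general. Because the exponent exceeds one, deleting a vertex seldom postpones the loss of colorability for long. Summing these delays shows that $o(n)$ deletions postpone it by only $o(n)$ edges.

\section{Probability of Colorability}

Here we derive Theorem \ref{removal} from Theorem \ref{rainbow}, and then prove Theorem \ref{main}. Implicit constants in this section depend only on $d$.

\begin{proof}[Proof of Theorem \ref{removal}]
Let $T_r$ be the minimum of $d$ and the first time at which $\Delta(G_t)>r$. We claim that for $1\le r\le n$,
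\begin{equation}\label{delay}
\E(T_r-T_{r-1})=O\bigl(n^{-1/4}r^{-3/4}+n^{-1/3}r^{-1}\bigr).
\end{equation}
Fix $r$, and set $\lambda=(n/r)^{3/4}$ and $\delta=\lambda/n$. For a vertex $v$, let $K^v_t$ be the family of partial colorings that are proper for $G_t$ and leave uncolored $v$ and at most $r-1$ other vertices. This family does not depend on the edges at $v$.

Suppose that $T_{r-1}\le t<T_r-\delta$, so that $\Delta(G_t)=\Delta(G_{t+\delta})=r$. Each of the $r$ vertices $v$ in an optimal deletion set for $G_{t+\delta}$ satisfies $K^v_{t+\delta}\ne\emptyset$. Moreover, the neighborhood of $v$ in $G_t$ is rainbow for $K^v_t$, since otherwise we could color $v$ and obtain $\Delta(G_t)\le r-1$. The neighborhood of $v$ in $G_d$ is then rainbow as well, and it is independent of the process $(K^v_t)$. Integrating over $t$ and using the symmetry of the vertices, we get
\begin{equation}\label{count}
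r\,\E(T_r-T_{r-1}-\delta)_+\le n\,\E\int_0^d\nu(K_t)\,\mathbb I_{\{t+\delta<\zeta\}}\,dt.
\end{equation}
Here $K_t=K^1_t$, and $\zeta$ is the first time at which $K_t$ is empty.

Let $m$ run over the powers of two in $[1,n]$, and let $\tau_m$ be the first time at which $\nu(K_t)>C_0m^{-4/3}$. Since $\nu\le1\le C_0$, we have
$$\nu(K_t)=O\Bigl(n^{-4/3}+\sum_m m^{-4/3}\,\mathbb I_{\{\tau_m\le t\}}\Bigr).$$
The function $\nu(K_t)$ is nondecreasing. So by Theorem \ref{rainbow} and the strong Markov property, each interval of length $m/n$ after $\tau_m$ empties the family with conditional probability at least $1/2$. Given $\tau_m<\infty$, the first two moments of $\zeta-\tau_m$ are therefore $O(m/n)$ and $O(m^2/n^2)$. Since $(z-\delta)_+\le\min\{z,z^2/\delta\}$ for $z\ge0$, the expectation on the right of \eqref{count} is of order at most
$$n^{-4/3}+\sum_{m\le\lambda}m^{-4/3}\frac{m^2}{n\lambda}+\sum_{m>\lambda}m^{-4/3}\frac mn=O\bigl(n^{-4/3}+\lambda^{-1/3}n^{-1}\bigr).$$
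Hence $\E(T_r-T_{r-1})\le\delta+O(n^{-1/3}/r+\lambda^{-1/3}/r)$. As $\lambda^{-1/3}/r=\delta=n^{-1/4}r^{-3/4}$, this proves \eqref{delay}.

By hypothesis and Markov's inequality, there is $R=o(n)$ such that $\Delta(G_d)\le R$, and hence $T_R=d$, with high probability. Summing \eqref{delay} gives
$$\E(T_R-T_0)=O\bigl((R/n)^{1/4}+n^{-1/3}\ln n\bigr)=o(1).$$
Thus for $t<d$,
$$\Pr(T_0\le t)\le\Pr(T_R<d)+\frac{\E(T_R-T_0)}{d-t}\longrightarrow0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t$ with $d<t<4.2$. By Theorems \ref{defect} and \ref{removal}, the graph $G_t$ is 3-colorable with high probability. For large $n$ we have $d/n\le1-e^{-t/n}$, so $G(n,d/n)$ can be realized as a subgraph of $G_t$.
\end{proof}

\section{Machinery from Random Graph Theory}

A \emph{list sequence} $N$ specifies, for each list $L$ and each $k\ge1$, the number $N(L,k)$ of vertices with list $L$ and degree $k$. Attach $k$ half-edges to each vertex of degree $k$, and pair the half-edges uniformly at random, leaving one unpaired if their number is odd. Let $\cD(N)$ be the expected defect of the resulting list graph.

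\begin{lemma}\label{lip}
$|\cD(N)-\cD(N')|\le\sum_{L,k}k\,|N(L,k)-N'(L,k)|$.
\end{lemma}

\begin{proof}
It suffices to show that removing one half-edge changes the expected defect by at most one. Remove the half-edge. If it had a partner, join that partner to the unpaired half-edge if there is one, and leave it unpaired otherwise. By symmetry, the new pairing is uniform. At most one edge was deleted and at most one was added.
\end{proof}

\begin{definition}
For an array $a=(a_j(k))$ with $1\le j\le3$ and $k\ge1$, let $\|a\|=\sum_{j,k}k|a_j(k)|$. A \emph{profile} is a nonnegative array with $\|a\|<\infty$. Random list sequences $N_n$ \emph{have profile} $a$ if
$$\E\sum_{L,k}k\,\Bigl|\frac{N_n(L,k)}n-\frac{a_{|L|}(k)}{\binom3{|L|}}\Bigr|\longrightarrow0.$$
In this case we set $\Phi(a)=\limsup_n\E\,\cD(N_n)/n$.
\end{definition}

By Lemma \ref{lip}, $\Phi(a)$ does not depend on the choice of $N_n$, and
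\begin{equation}\label{phi}
|\Phi(a)-\Phi(a')|\le\|a-a'\|,\qquad0\le\Phi(a)\le\|a\|.
\end{equation}
In particular, we may always compute $\Phi(a)$ from the \emph{standard realization}. This has $\lfloor na_j(k)\rfloor$ $j$-vertices of degree $k$, with independent uniformly random lists. The freedom to make the lists independent again after each step is what allows repeated use of Lemma \ref{exchange}.

In the next two proofs, the profile of a modified sequence is found from the law of large numbers in each coordinate. This suffices because $\|a\|<\infty$, so the vertices of large degree carry a uniformly small number of half-edges.

\begin{lemma}\label{ops}
Let $a$ be a profile.
\begin{enumerate}
\item[i)] \emph{(Coloring.)} $\Phi$ does not decrease if, for each $k$, mass is moved from $a_2(k)$ and $a_3(k)$ to $a_1(k)$.
\item[ii)] \emph{(Exchange.)} Let $0\le2h(k)\le a_2(k)$ for all $k$. Then $\Phi$ does not decrease if $2h(k)$ is subtracted from $a_2(k)$, and $h(k)$ is added to both $a_1(k)$ and $a_3(k)$.
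\item[iii)] \emph{(Splitting.)} $\Phi$ does not change if $a_1$ is replaced by mass $\sum_kka_1(k)$ at degree one. Nor does it change if $2a_3(2)$ is added to $a_3(1)$ and $a_3(2)$ is set to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the standard realization. For (i), replace the list of each affected vertex by a uniformly random one of its elements.

For (ii), take $\lfloor2nh(k)\rfloor$ of the 2-vertices of degree $k$, for each $k$, and treat them in turn. Toss a fair coin, and accordingly give the vertex either a fresh uniformly random list of one color or the full list. The old list of the vertex is independent of the pairing and of all other current lists. So by Lemma \ref{exchange}, no step decreases the expected defect. The final lists are independent of the pairing and have the stated profile.

Part (iii) follows from Lemma \ref{split}, because the expected number of loops at vertices of degree two is at most one.
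\end{proof}

We next reveal the edges at a small set of vertices of degree one. Let $a^{(j,\eps)}$ be the profile $a$ with mass $\eps\|a\|$ added to $a_j(1)$. Define a linear operator $\cA$ by
\begin{align*}
(\cA a)_1(k)&=\tfrac23(k+1)a_2(k+1),\\
(\cA a)_2(k)&=(k+1)a_3(k+1)+\tfrac13(k+1)a_2(k+1)-ka_2(k),\\
(\cA a)_3(k)&=-ka_3(k).
\end{align*}
Define $\cA_0$ by $(\cA_0a)_3(k)=(k+1)a_3(k+1)-ka_3(k)$, with all other entries zero.

\begin{lemma}\label{expose}
Let $a$ be a profile with $a_1=0$ and $\mu=\sum_{j,k}k^3a_j(k)<\infty$, and let $0<\eps<1$. There is a profile $a'$ such that
$$\Phi(a^{(1,\eps)})\le\Phi(a')+O(\eps^2\mu),\qquad\|a'-a-\eps\cA a\|=O(\eps^2\mu).$$
If also $a_2=0$, the same holds with $a^{(3,\eps)}$ and $\cA_0$ in place of $a^{(1,\eps)}$ and $\cA$, and then $a'_1=a'_2=0$. The implicit constants are absolute.
\end{lemma}

\begin{proof}
In the standard realization, call the added vertices \emph{pendants}, and reveal their partners. Say that another vertex is \emph{hit} once for each of its half-edges that is paired with a pendant. Delete the pendants together with their edges. Given what has been revealed, the remaining half-edges are paired uniformly.

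For a fixed vertex of degree $k$, the number of hits converges in distribution to a binomial variable with parameters $k$ and $\eps/(1+\eps)$. The numbers of hits at two fixed vertices are asymptotically independent. So, in the limit, the probabilities of no hit, one hit and several hits are
$$1-k\eps+O(k^2\eps^2),\qquad k\eps+O(k^2\eps^2),\qquad O(k^2\eps^2).$$

Suppose that the pendants are 1-vertices. If a vertex is hit exactly once, remove the color of its pendant from its list. Leave all other lists alone. No list becomes empty, since $a_1=0$. In any coloring from the new lists, a deleted edge can be monochromatic only if it joins two pendants or ends at a vertex with several hits. The expected number of such edges is $O(\eps^2\mu n)+o(n)$.

The colors of the pendants are independent and uniform. So a 3-vertex with one hit becomes a 2-vertex with a uniform list. A 2-vertex with one hit becomes a 1-vertex with probability $2/3$, and otherwise keeps its list. In both cases the degree drops by one, and the new lists are symmetric under permutations of the colors. By Chebyshev's inequality, the new list sequence has a profile $a'$, and the probabilities above give $\|a'-a-\eps\cA a\|=O(\eps^2\mu)$.

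If the pendants are 3-vertices, then deleting them leaves the defect unchanged, by Lemma \ref{split}. We change no lists, and the same count gives the operator $\cA_0$.
\end{proof}

\section{Expected Size of the Defect}

Let $P_d$ be the profile that consists only of 3-vertices, with mass $e^{-d}d^k/k!$ at degree $k$. In Appendix A we check that
\begin{equation}\label{transfer}
\limsup_n\E\Delta(G_d)/n\le\Phi(P_d).
\end{equation}
To prove Theorem \ref{defect}, it therefore suffices to show that $\Phi(P_{4.2})=0$.

We first strip off most vertices of low degree, as in the construction of the 3-core \cite{PSW96}. For $d=4.2$, let $\pi(w)$ be the array whose only nonzero entries are
$$\pi_3(k)=e^{-w}\frac{w^k}{k!}\quad(k\ge3),\qquad\pi_3(1)=w\Bigl(\frac wd-1+(1+w)e^{-w}\Bigr).$$
The last bracket is positive at $w=3.75$, because $3.75/4.2>0.892$ and $4.75e^{-3.75}>0.111$. Its derivative $1/d-we^{-w}$ is positive for $w\ge3.75$. So for these $w$, the array $\pi(w)$ is a profile, and $\|\pi(w)\|=w^2/d$.

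\begin{lemma}\label{peel}
$\Phi(P_{4.2})\le\Phi(\pi(3.75))$.
\end{lemma}

\begin{proof}
Splitting the vertices of degree two turns $P_{4.2}$ into $\pi(4.2)$. Now let $3.75\le we^{-\eps}<w\le4.2$. Apply Lemma \ref{expose} to $\pi(w)^{(3,\eps)}$, and again split the vertices of degree two. Up to an error of norm $O(\eps^2)$, the resulting profile has entries $(1+\eps(w-k))e^{-w}w^k/k!$ for $k\ge3$, and has norm $(1-\eps)w^2/d$. The same is true of $\pi(we^{-\eps})^{(3,\eps)}$. The only other nonzero entry of either profile is at degree one, and it is determined by the norm. Thus by \eqref{phi},
$$\Phi\bigl(\pi(w)^{(3,\eps)}\bigr)\le\Phi\bigl(\pi(we^{-\eps})^{(3,\eps)}\bigr)+O(\eps^2).$$
Take $\eps=\ln(4.2/3.75)/i$, apply this bound $i$ times, and let $i\to\infty$.
\end{proof}

The next lemma describes the coloring process with exchanges. The functions $\alpha_k$ and $\beta_k$ measure the numbers of 3-vertices and 2-vertices of degree $k$, and $\gamma_k$ measures the rate of exchanges at degree $k$. Fix $d,w_0>0$, and write $w=w_0-s$ for $0\le s\le w_0$.

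We call a family of nonnegative functions $\alpha_k,\beta_k,\gamma_k$ on $[0,w_0]$, $k\ge1$, a \emph{schedule} if the following conditions hold.
\begin{enumerate}
\item The functions $\alpha_k$ and $\beta_k$ are continuous, $\beta_k(0)=0$, and $\alpha_k(0)\ge1$ unless $\gamma_k$ vanishes identically.
\item The range $[0,w_0]$ splits into finitely many intervals, on each of which the functions and their first two derivatives are bounded uniformly in $k$.
\item On each of these intervals,
\begin{equation}\label{ode}
\alpha_k'=\gamma_k,\qquad\beta_k'=\alpha_{k+1}+\tfrac13\beta_{k+1}-2\gamma_k.
\end{equation}
\end{enumerate}
To a schedule we associate the profiles $a=a(s)$ given by
$$a_1(k)=0,\qquad a_2(k)=e^{-w_0}\beta_k\frac{w^k}{k!},\qquad a_3(k)=e^{-w_0}\alpha_k\frac{w^k}{k!},$$
and the function
\begin{equation}\label{B}
B(s)=\sum_{k\ge1}\gamma_k\frac{w^{k-1}}{(k-1)!}+\frac23\sum_{k\ge2}\beta_k\frac{w^{k-2}}{(k-2)!}.
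\end{equation}

\begin{lemma}\label{criterion}
Suppose that a schedule satisfies $\|a(0)\|=w_0^2/d$ and $B(s)\le e^{w_0}/d$ for all $s$. Then $\Phi(a(0))=0$.
\end{lemma}

\begin{proof}
Pass to the time $\tau=\ln(w_0/w)$, denote derivatives in $\tau$ by dots, and set $h(k)=e^{-w_0}\gamma_kw^{k+1}/k!$. Then \eqref{ode} becomes
\begin{equation}\label{flow}
\dot a_2=(\cA a)_2-2h,\qquad\dot a_3=(\cA a)_3+h.
\end{equation}
Let
$$H=\|a\|,\qquad U=\sum_kkh(k)+\frac23\sum_kk(k-1)a_2(k)=e^{-w_0}w^2B.$$
By hypothesis, $U\le w^2/d=H(0)e^{-2\tau}$. Multiplying \eqref{flow} by $k$ and summing gives $\dot H=-H-U$. So the derivative of $He^\tau$ is at least $-H(0)e^{-\tau}$, and hence
$$H\ge H(0)e^{-2\tau}\ge U.$$

Here $U$ is the rate at which exchanges and forced steps produce colored half-edges, while $H$ is the rate at which the process will use them. We make up the difference by coloring vertices at random. Put
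$$\kappa=1-U/H\in[0,1],\qquad c(\tau)=\exp\Bigl(-\int_0^\tau\kappa\Bigr),\qquad\bar a=ca,\qquad\bar h=ch.$$
Then $\bar a$ and $\bar h$ satisfy \eqref{flow} with an extra term $-\kappa\bar a$ on the right.

Let $\tau$ and $\tau+\eps$ lie in one bounded interval on which the schedule is smooth. Define an array $a^\eps$ by
$$a^\eps_1=\eps(\cA\bar a)_1,\qquad a^\eps_2=(1+\eps\kappa)\bar a_2+2\eps\bar h,\qquad a^\eps_3=(1+\eps\kappa)\bar a_3-\eps\bar h,$$
with all quantities on the right evaluated at time $\tau+\eps$. Conditions (1) and (2) give $h(k)=O(a_3(k))$ uniformly in $k$, so $a^\eps$ is a profile when $\eps$ is small. By Taylor's theorem,
$$\|a^\eps-\bar a(\tau)-\eps\cA\bar a(\tau)\|=O(\eps^2).$$
So Lemma \ref{expose} and \eqref{phi} give $\Phi(\bar a(\tau)^{(1,\eps)})\le\Phi(a^\eps)+O(\eps^2)$.

Now apply to $a^\eps$ the three operations of Lemma \ref{ops}. First exchange with $\eps\bar h$ in place of $h$, then color the mass $\eps\kappa\bar a$, and finally split all 1-vertices. The 2-vertices and 3-vertices that remain form $\bar a(\tau+\eps)$. The mass of 1-vertices, all of degree one, is $\eps c(U+\kappa H)=\eps\|\bar a(\tau+\eps)\|$. Therefore
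$$\Phi\bigl(\bar a(\tau)^{(1,\eps)}\bigr)\le\Phi\bigl(\bar a(\tau+\eps)^{(1,\eps)}\bigr)+O(\eps^2).$$
Iterating and letting $\eps\to0$, we see that $\Phi(\bar a(\tau))$ is nondecreasing on each smooth interval. By continuity it is nondecreasing for all $\tau$. Since $\Phi(\bar a(\tau))\le\|a(\tau)\|=O(w)$ tends to zero, the lemma follows.
\end{proof}

We shall also use the following consequence of \eqref{ode} and \eqref{B}. On an interval where all $\gamma_k$ vanish, the $\alpha_k$ are constant, the $\beta_k$ are nondecreasing, and
\begin{equation}\label{Bprime}
B'(s)=\frac23\sum_{k\ge3}\Bigl(\alpha_k-\frac23\beta_k\Bigr)\frac{w^{k-3}}{(k-3)!}.
\end{equation}

\begin{remark}\label{closed}
We can now prove the bound $d_0$ of \eqref{d0}. Let $d=w_0=d_0$, and let $x$ and $y$ be given by \eqref{xs}. On $[0,d-\frac52]$ the function $x$ increases from $0$ to $3/2$, and $y$ ends at $1$. On this interval put, for all $k$,
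$$\alpha_k=ye^s/d,\qquad\beta_k=xe^s/d,\qquad\gamma_k=(1-\tfrac23x)e^s/d.$$
These functions solve \eqref{ode}, with $a(0)=P_d$ and $B=e^d/d$. For larger $s$ put $\gamma_k=0$. Then $\alpha_k\le\frac23\beta_k$, so $B$ is nonincreasing by \eqref{Bprime}. Hence $\Phi(P_{d_0})=0$ by Lemma \ref{criterion}. By \eqref{transfer} and Theorem \ref{removal}, $G(n,d/n)$ is 3-colorable with high probability for all $d<d_0$.
\end{remark}

For Theorem \ref{defect}, take $d=4.2$ and $w_0=3.75$. Choose the initial values so that $a(0)=\pi(3.75)$; in particular, $\alpha_k(0)=1$ for $k\ge3$. Let
\begin{equation}\label{b}
b(s)=s+0.2432s^2+0.039s^3+0.0035s^4+0.0007s^5-0.00075s^6.
\end{equation}
On $[0,2]$, put $\beta_4=b$, put $\gamma_k=0$ for $k\le4$, and for $k\ge5$ put
\begin{equation}\label{schedule}
\alpha_k=\alpha=3b'-b-2,\qquad\beta_k=\beta=3b-6b'+6,\qquad\gamma_k=\gamma=3b''-b'.
\end{equation}
Then $\alpha(0)=1$, $\beta(0)=0$ and
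$$\alpha'=\gamma,\qquad b'=\alpha+\tfrac13\beta,\qquad\beta'=\alpha+\tfrac13\beta-2\gamma,$$
as \eqref{ode} requires. The remaining functions are determined by \eqref{ode}. In particular,
\begin{equation}\label{low}
\beta_3(s)=s+\frac13\int_0^sb,\qquad\beta_2(s)=s+\frac13\int_0^s\beta_3.
\end{equation}
For $s>2$, put $\gamma_k=0$ for all $k$, and continue according to \eqref{ode}.

\begin{lemma}\label{numerics}
These functions form a schedule, and $B(s)<10.12$ for all $s\in[0,3.75]$.
\end{lemma}

The proof is in Appendix B.

\begin{proof}[Proof of Theorem \ref{defect}]
We have $e^{3.75}/4.2>10.124$. So Lemmas \ref{criterion} and \ref{numerics} give $\Phi(\pi(3.75))=0$. Now apply Lemma \ref{peel} and \eqref{transfer}.
\end{proof}

\section{The Scarcity of Rainbow Sets}

It remains to prove Theorem \ref{rainbow}. For a nonempty family $K$ of partial colorings and a color $c$, define the spine
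$$S_c(K)=\{v:\sigma(v)=c\text{ for all }\sigma\in K\}.$$
Forbidding the color $c$ at a vertex empties $K$ exactly when the vertex lies in $S_c(K)$. An edge empties $K$ whenever both of its ends lie there. This lets us compare the two kinds of constraint.

\begin{lemma}\label{replace}
Let $1\le m\le n$, let $c$ be a color, and let $v_1,\dots,v_\ell$ be independent uniform vertices. The probability that some $\sigma\in K$ has $\sigma(v_i)\ne c$ for all $i$ is at least $p_{m/n}(K)-16\ell^2/m$.
\end{lemma}

\begin{proof}
Put $\eta=m/\ell$, and write $G_{m/n}$ as the union of $\ell$ independent copies of $G_{\eta/n}$. We replace these copies one at a time by the conditions $\sigma(v_i)\ne c$. It suffices to show that each replacement lowers the probability of survival by at most $16/\eta$.

Condition on all the other copies and conditions, and let $K'$ be the family that survives them. We may assume that $K'\ne\emptyset$. Let $\rho=|S_c(K')|/n$. The new condition leaves $K'$ nonempty with probability $1-\rho$, so we need
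$$p_{\eta/n}(K')\le1-\rho+16/\eta.$$
This is trivial if $\rho\le16/\eta$. Otherwise $|S_c(K')|\ge16$, because $\eta\le n$, and so
$$p_{\eta/n}(K')\le e^{-\eta\rho^2/4}\le(1+\eta\rho^2/4)^{-1}.$$
For $\rho\le1/2$, the right side is at most $(1+2\rho)^{-1}\le1-\rho$. For $\rho>1/2$, it is at most $16/\eta$.
\end{proof}

The next lemma is proved by Talagrand's induction on coordinates \cite{Tal95}. For a finite set $W$, let $W_p$ be the random subset that contains each element independently with probability $p$.

\begin{lemma}\label{downset}
Let $\cF$ be a nonempty family of subsets of $W$ that is closed under taking subsets. Let $\varphi(M)=\min_{A\in\cF}|M\setminus A|$. Then for $0<p<1$,
$$\E\,2^{\varphi(W_{p/2})}\le1/\Pr(W_p\in\cF).$$
\end{lemma}

\begin{proof}
The claim is trivial for $W=\emptyset$. Otherwise fix $v\in W$, and let $W'=W\setminus\{v\}$. Put
$$\cF_0=\{A\subset W':A\in\cF\},\qquad\cF_1=\{A\subset W':A\cup\{v\}\in\cF\}\subset\cF_0.$$
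Let $\varphi_0$ and $\varphi_1$ be the corresponding functions, let $\mu_i=\Pr(W'_p\in\cF_i)$, and let $\xi=\mu_1/\mu_0\in[0,1]$.

If $v\notin M$, then $\varphi(M)\le\varphi_0(M)$. If $v\in M$, then $\varphi(M)$ is at most both $\varphi_1(M\setminus\{v\})$ and $\varphi_0(M\setminus\{v\})+1$. We have $\min\{1/\xi,2\}-1\le2(1-\xi)$, so by induction
$$\E\,2^{\varphi(W_{p/2})}\le\frac1{\mu_0}\Bigl(1-\frac p2+\frac p2\min\Bigl\{\frac1\xi,2\Bigr\}\Bigr)\le\frac{1+p(1-\xi)}{\mu_0}.$$
Finally, $\Pr(W_p\in\cF)=\mu_0(1-p(1-\xi))$, and the product of the two expressions is at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rainbow}]
By taking $C_0$ large, we may assume that $m$ is large in terms of $d$. Set
$$\ell=\lfloor\sqrt m/32\rfloor,\qquad j=\lceil5\log_2\ell\rceil,\qquad p=1-e^{-\ell/(2n)},$$
so that $\ell/(4n)\le p\le\ell/(2n)$.

Let $u$ and $v$ be vertices, possibly equal. Divide $K$ into at most sixteen parts according to the values $\sigma(u)$ and $\sigma(v)$. One part $K^{uv}$ satisfies $p_{m/n}(K^{uv})\ge1/32$. Choose a color $c^{uv}$ that differs from both of these values.

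By Lemma \ref{replace}, with probability at least $1/64$ some member of $K^{uv}$ avoids the color $c^{uv}$ on $\ell$ uniform vertices. The set $V_p$ can be generated by drawing a Poisson number of uniform vertices, with mean $\ell/2$. For large $m$, this number exceeds $\ell$ with probability less than $1/128$. So with probability at least $1/128$, some member of $K^{uv}$ avoids $c^{uv}$ on $V_p$.

Let $M=V_{p/2}$, and let
$$\varphi^{uv}=\min_{\sigma\in K^{uv}}|M\cap\sigma^{-1}(c^{uv})|.$$
Lemma \ref{downset} and Markov's inequality give $\Pr(\varphi^{uv}>j)\le128\ell^{-5}$. No member of $K^{uv}$ gives $u$ or $v$ the color $c^{uv}$, so $\varphi^{uv}$ is independent of the event $u,v\in M$. Since $\E|M|^2\le\ell^2$, with probability at least $1-128\ell^{-3}$ we have $\varphi^{uv}\le j$ for all $u,v\in M$.

Fix such a set $M$. For $u,v\in M$, let $Z^{uv}=M\cap\sigma^{-1}(c^{uv})$ for a minimizing $\sigma$. This set has at most $j$ elements and contains neither $u$ nor $v$. Every subset of $M$ that is rainbow for $K$ must meet it.

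Now generate the set $X$ in the definition of $\nu(K)$ by keeping each element of $M$ independently with probability
$$\theta=2(1-e^{-d/n})/p\le8d/\ell<1.$$
If $M$ is empty, then $X$ is not rainbow, because $K\ne\emptyset$. Otherwise let $u_0$ be the least element of $M$. If $X$ is rainbow, it contains vertices
$$u_1\in Z^{u_0u_0},\qquad u_2\in Z^{u_1u_1},\qquad u_3\in Z^{u_1u_2}.$$
These three vertices are distinct. Given $M$, there are at most $j^3$ such triples, and each lies in $X$ with probability $\theta^3$. Therefore
$$\nu(K)\le128\ell^{-3}+(8dj/\ell)^3=O\bigl(m^{-3/2}\ln^3m\bigr)=O(m^{-4/3}).\qedhere$$
\end{proof}

\appendix

\section{Relation between $G_d$ and the Configuration Model}

Form a multigraph on $V$ from a Poisson number of edges, with mean $dn/2$, by choosing the two ends of each edge independently and uniformly. Each pair of distinct vertices receives an independent Poisson number of edges with mean $d/n$. Erasing loops and repeated edges therefore gives $G_d$.

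Give every vertex the full list. Deleting one end of each monochromatic edge in an optimal coloring shows that $\Delta(G_d)$ is at most the defect of the multigraph. Given the degrees, all arrangements of the ends are equally likely, so the multigraph is a uniform pairing of half-edges.

The degrees of two fixed vertices converge in distribution to independent Poisson variables with mean $d$. The total degree, divided by $n$, converges to $d$ in $L^1$. Hence the list sequence has profile $P_d$, which proves \eqref{transfer}.

\section{Proof of Lemma \ref{numerics}}

\subsection*{\sc Nonnegativity}

From \eqref{b} and \eqref{schedule},
\begin{align*}
\gamma&=0.4592+0.2156s+0.009s^2+0.028s^3-0.071s^4+0.0045s^5,\\
\beta&=0.0816s+0.0276s^2+0.033s^3-0.0105s^4+0.0291s^5-0.00225s^6.
\end{align*}
The function $\gamma/s^4$ decreases on $(0,2]$, and $\gamma(2)=0.1584$. So $\gamma>0$ on $[0,2]$. In $\beta$, each negative term is dominated on $[0,2]$ by the term before it, so $\beta\ge0$. It then follows from \eqref{ode} that all the other functions are nonnegative, on $[0,2]$ and afterwards. Only finitely many distinct functions occur, and each is smooth on $[0,2]$ and on $[2,3.75]$. So they form a schedule.

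\subsection*{\sc The range $0\le s\le2$}

Write $E_i(w)=\sum_{l\ge i}w^l/l!$. By \eqref{B}, we have $B=B_1+B_2$, where
$$B_1=\gamma E_4(w),\qquad B_2=\tfrac23\bigl(\beta E_3(w)+\tfrac12bw^2+\beta_3w+\beta_2\bigr),$$
and $\beta_3$ and $\beta_2$ are the polynomials \eqref{low}. Put $s=1+z$, so that $|z|\le1$ and $w=2.75-z$. Then
\begin{align*}
\gamma&=0.6453+0.0561z-0.288z^2-0.211z^3-0.0485z^4+0.0045z^5,\\
\beta&=0.15855+0.3258z+0.32085z^2+0.237z^3+0.10125z^4+0.0156z^5-0.00225z^6.
\end{align*}
Using $e^{2.75}=15.642632\ldots$ and multiplying out, we obtain the following Taylor coefficients in $z$.
$$
\begin{array}{c|rrr}
&B_1&B_2&B\\\hline
1&2.99757&7.08488&10.0825\\
z&-4.97368&4.97599&0.0023\\
z^2&2.04428&-1.95855&0.0857\\
z^3&0.11471&-0.06931&0.0454\\
z^4&0.05735&-0.24914&-0.1918\\
z^5&-0.18507&0.01886&-0.1662\\
z^6&0.00903&0.06326&0.0723\\
z^7&0.04435&-0.00233&0.0420\\
z^8&-0.02127&-0.01091&-0.0322\\
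z^9&0.00556&0.00474&0.0103\\
z^{10}&-0.00110&-0.00128&-0.0024
\end{array}
$$
Let $Q(z)$ be the polynomial given by the last column. Each of its eleven coefficients is within $10^{-4}$ of the true one.

To bound the remaining terms, note that $B$ equals $e^{2.75}e^{-z}\sum_if_iz^i$ plus a polynomial of degree at most eight, where
$$\sum_if_iz^i=\gamma+\tfrac23\beta=0.751+0.2733z-0.0741z^2-0.053z^3+0.019z^4+0.0149z^5-0.0015z^6.$$
So the terms of degree at least eleven contribute at most
$$e^{2.75}\sum_{i=0}^6|f_i|\sum_{l\ge11-i}\frac1{l!}<0.0008.$$
Hence $|B-Q|<0.002$ for $|z|\le1$.

For $0\le z\le1$, the terms of $Q$ of degrees $5$ to $7$ have a nonpositive sum, and so do those of degrees $8$ to $10$. Therefore
$$Q(z)\le10.0825+0.0023+(0.1311z^2-0.1918z^4)\le10.0848+\frac{0.1311^2}{4\cdot0.1918}<10.108.$$
For $-1\le z\le0$, we drop the terms of degrees $1$, $9$ and $10$, which are nonpositive. In the others we use $z^3\le-z^4$, $-z^5\le z^4$ and $z^7\le-z^8$. This gives
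\begin{align*}
Q(z)&\le10.0825+(0.0857z^2-0.071z^4)+0.0723z^6(1-z^2)\\
&\le10.0825+\frac{0.0857^2}{4\cdot0.071}+0.0723\cdot\frac{27}{256}<10.117.
\end{align*}
Thus $B<10.12$ on $[0,2]$.

\subsection*{\sc The range $s>2$}

We have $Q(1)=9.9479$, and $B$ jumps down when $\gamma$ is switched off. So $B<9.95$ just after $s=2$. At $s=2$,
$$\beta_3>2.94,\qquad b=3.3152,\qquad\beta=1.1568,\qquad\alpha=2.0792.$$
Afterwards the $\alpha_k$ are constant and the $\beta_k$ are nondecreasing. So \eqref{Bprime} gives $B'\le\frac23\psi(w)$, where
$$\psi(w)=-0.96-1.21w+1.308(e^w-1-w).$$
The function $\psi$ is convex, with $\psi(0)<0$, $\psi(1.5)<0$ and $\psi(1.75)<0.86$. Hence $B$ can increase only while $1.5\le w\le1.75$, and
$$B<9.95+\tfrac23\cdot0.86\cdot0.25<10.1.$$
This completes the proof of Lemma \ref{numerics}.\qed

\begin{thebibliography}{BBCKW01}

\bibitem[ACG22]{ACG22} P. Ayre, A. Coja-Oghlan and C. Greenhill. Lower bounds on the chromatic number of random graphs, \textit{Combinatorica} \textbf{42} (2022); arXiv:1812.09691.

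\bibitem[AF99]{AF99} D. Achlioptas and E. Friedgut. A sharp threshold for $k$-colorability, \textit{Rand.\ Struc.\ Alg.} \textbf{14}:63--70 (1999).

\bibitem[AM97]{AM97} D. Achlioptas and M. Molloy. The analysis of a list-coloring algorithm on a random graph, \textit{Proc.\ 38th Symposium on Foundations of Computer Science}, 204--212 (1997).

\bibitem[AM03]{AM03} D. Achlioptas and C. Moore. Almost all graphs with average degree 4 are 3-colorable, \textit{J.\ Computer and System Sciences} \textbf{67}:441--471 (2003).

\bibitem[AN05]{AN05} D. Achlioptas and A. Naor. The two possible values of the chromatic number of a random graph, \textit{Ann.\ Math.} \textbf{162}:1335--1351 (2005).

\bibitem[BBCKW01]{BBCKW01} B. Bollob\'as, C. Borgs, J.T. Chayes, J.H. Kim and D.B. Wilson. The scaling window of the 2-SAT transition, \textit{Rand.\ Struc.\ Alg.} \textbf{18}:201--256 (2001).

\bibitem[BGT13]{BGT13} M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, \textit{Ann.\ Probab.} \textbf{41}:4080--4115 (2013).

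\bibitem[Car26]{Car26} G. Carenini. The scaling window of random $k$-SAT, arXiv:2609.26222 (2026).

\bibitem[Chv91]{Chv91} V. Chv\'atal. Almost all graphs with $1.44n$ edges are 3-colorable, \textit{Rand.\ Struc.\ Alg.} \textbf{2}:11--28 (1991).

\bibitem[Coj13]{Coj13} A. Coja-Oghlan. Upper-bounding the $k$-colorability threshold by counting covers, arXiv:1305.0177 (2013).

\bibitem[CV13]{CV13} A. Coja-Oghlan and D. Vilenchik. Chasing the $k$-colorability threshold, arXiv:1304.1063 (2013).

\bibitem[ER60]{ER60} P. Erd\H os and A. R\'enyi. On the evolution of random graphs, \textit{Magyar Tud.\ Akad.\ Mat.\ Kutat\'o Int.\ K\"ozl.} \textbf{5}:17--61 (1960).

\bibitem[Fri99]{Fri99} E. Friedgut, with an appendix by J. Bourgain. Sharp thresholds of graph properties, and the $k$-SAT problem, \textit{J.\ Amer.\ Math.\ Soc.} \textbf{12}:1017--1054 (1999).

\bibitem[KM26]{KM26} R.J. Kang and C. McDiarmid. Impropriety and resilience of the chromatic number, arXiv:2611.11280 (2026).

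\bibitem[MPWZ02]{MPWZ02} R. Mulet, A. Pagnani, M. Weigt and R. Zecchina. Coloring random graphs, \textit{Phys.\ Rev.\ Lett.} \textbf{89}:268701 (2002).

\bibitem[OAI26]{OAI26} OpenAI. Computing the random 3-SAT threshold, preprint, \texttt{github.com/openai/math} (2026).

\bibitem[PSW96]{PSW96} B. Pittel, J. Spencer and N. Wormald. Sudden emergence of a giant $k$-core in a random graph, \textit{J.\ Combin.\ Theory Ser.\ B} \textbf{67}:111--151 (1996).

\bibitem[Tal95]{Tal95} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces, \textit{Publ.\ Math.\ IH\'ES} \textbf{81}:73--205 (1995).

\bibitem[ZK07]{ZK07} L. Zdeborov\'a and F. Krzakala. Phase transitions in the coloring of random graphs, \textit{Phys.\ Rev.\ E} \textbf{76}:031131 (2007).

\end{thebibliography}

\end{document}
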